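\documentclass[11pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\title{A compact quantum semigroup with a faithful Haar state\\
need not be a quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact semigroup with a two-sided invariant probability measure of full
support is a group.  B\'edos, Murphy and Tuset proved the corresponding
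statement for unital $C^*$-bialgebras under the extra hypothesis of a bounded
counit.  We show that it is false in general: there is a finitely generated
unital $C^*$-bialgebra which has a faithful Haar state, but satisfies neither
of Woronowicz's density conditions.  It lies strictly between $C(\G)$ and
$L^\infty(\G)$, where $\G$ is the free product of $SU_q(2)$ and $SO(3)$.
It follows that, in contrast to the Kac case, a bounded measurable function on
a compact quantum group can be discontinuous even though its coproduct lies in
the spatial $C^*$-tensor product.  The construction uses almost group-like
elements of small support in $SU_q(2)$, free creation operators, and a spectral
gap for rotations of the sphere.
\end{abstract}

\section{Introduction}

Compact groups can be recognised among compact semigroups in two ways.  A compact
semigroup is a group if it has two-sided cancellation.  It is also a group if it
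carries a two-sided invariant probability measure of full support, because the
support of such a measure is always a group, \cite{rosen}.  The second statement
is a converse to Haar's theorem.

A \emph{compact quantum semigroup} is a unital $C^*$-algebra $A$ with a unital
coassociative $*$-homomorphism $\Delta:A\rightarrow A\otimes A$.  Woronowicz,
\cite{wcqg}, took the first characterisation as a definition: $(A,\Delta)$ is a
\emph{compact quantum group} when
\begin{equation}\label{eq:density}
\overline{\operatorname{lin}}\ \Delta(A)(1\otimes A) = A\otimes A, \qquad
\overline{\operatorname{lin}}\ \Delta(A)(A\otimes 1) = A\otimes A.
\end{equation}
These density conditions imply the existence of a \emph{Haar state}, meaning a
state $h$ with
\[ (\id\otimes h)\Delta(a) = (h\otimes\id)\Delta(a) = h(a)1 \qquad (a\in A), \]
and $h$ is faithful on the reduced form of the quantum group.  Our subject is
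the converse.  Is every compact quantum semigroup with a faithful Haar state a
compact quantum group?

The known results all point towards a positive answer.  B\'edos, Murphy and
Tuset showed in \cite[Theorem~4.2]{bmt} that it is so if $A$ also has a bounded
counit, and Das and Mrozinski extended this to semitopological quantum
semigroups, \cite[Theorem~5.2]{dm}.  The counit is a serious restriction, as the
quantum groups which result are exactly the coamenable ones.  Kustermans and Vaes
showed in \cite[Section~1]{kvvn} that for von Neumann algebras the density
conditions do follow from the existence of faithful Haar weights, with no
counit needed.  What remains is thus essentially a problem of automatic
continuity.  If $\G$ is a compact quantum group, can a $C^*$-algebra $A$ with
$C(\G)\subsetneq A\subseteq L^\infty(\G)$ satisfy $\Delta(A)\subseteq A\otimes A$?
While studying Runde's notion of complete almost periodicity, \cite{runde}, Daws
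showed that when $\G$ is of Kac type, even a single $x\in L^\infty(\G)$ with
$\Delta(x)\in L^\infty(\G)\otimes L^\infty(\G)$ must belong to $C(\G)$, see
\cite[Theorem~5.1]{daws}.  We know of no earlier answer beyond the coamenable
and Kac cases.

We show that the answer is negative, and that this happens already over a compact
matrix quantum group.  For $0<q<1$ let $\G$ be the free product of $SU_q(2)$ and
$SO(3)$.  Theorem~\ref{thm:main} gives a finitely generated $C^*$-algebra $A$,
strictly between $C(\G)$ and $L^\infty(\G)$, with $\Delta(A)\subseteq A\otimes A$.
Its Haar state is faithful, and both conditions in (\ref{eq:density}) fail.  So
the counit cannot be removed from the theorem of B\'edos, Murphy and Tuset, nor
the Kac hypothesis from the theorem of Daws.  There are also non-separable
examples, although $C(\G)$ is separable.  All of them are unital Hopf
$C^*$-algebras in the sense of Vaes and Van Daele, \cite{vvd}.

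The idea is as follows.  For a compact group $K$, the coproduct gives an isometry
$V:L^2(K)\rightarrow L^2(K)\otimes L^2(K)$, and $T\mapsto VTV^*$ is a
coassociative, non-unital, $*$-homomorphism.  When $K=SO(3)$, a spectral gap puts
the projection $VV^*$ in a spatial tensor product, and so the left and right
translations generate a $C^*$-bialgebra.  We would like to copy this bialgebra
into $L^\infty(\G)$ by sending the rank-one operator determined by
$\xi,\eta\in C(K)$ to $\xi p\eta^*$.  For this to work, $p$ should be a non-zero
projection of negligible Haar measure, free from $C(K)$, with
$\Delta(p)=p\otimes p$.  No such projection exists, but $SU_q(2)$ has positive
elements which behave like one to any required accuracy.  We use a better
approximation on each successive Peter--Weyl block, so that the errors can be
summed in $C(\G)\otimes C(\G)$.  The use of a spectral gap to produce a projection
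in a spatial tensor product is familiar from the work of Wassermann on exactness,
\cite{wass}; compare also \cite{hls}.

After fixing notation, in Section~\ref{sec:motivation} we state the main theorem,
and explain why neither a tracial Haar state nor an exact algebra could have been
used.  Section~\ref{sec:suq} constructs the elements of $C(SU_q(2))$ which replace
$p$.  In Section~\ref{sec:free} we use these to build an almost multiplicative map
into $L^\infty(\G)$.  In Section~\ref{sec:bialg} we compare this map with the
coproduct, prove the theorem, and draw some consequences.  Some questions are
collected in Section~\ref{sec:open}.

\section{Preliminaries}

Inner products $(\cdot|\cdot)$ are linear in the first variable.  The symbols
$\odot$, $\otimes$ and $\vnten$ denote the algebraic, the spatial $C^*$-algebraic
(or Hilbert space), and the von Neumann algebraic tensor products.  If $A$ is a
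$C^*$-subalgebra of a von Neumann algebra $M$, then $A\otimes A$ is the norm
closure of $A\odot A$ in $M\vnten M$.  We refer to \cite{bo} for completely
positive maps, exactness and reduced free products, and to \cite{ER} for operator
spaces.

For the theory of compact quantum groups see \cite{wcmp, wcqg}.  Given a compact
quantum group $\G$, we let $C(\G)$ be the \emph{reduced} $C^*$-algebra, acting on
the GNS space $L^2(\G)$ of the Haar state $h$, with cyclic vector $\Omega$.  Its
weak closure is $L^\infty(\G)$, with predual $L^1(\G)$.  The coproduct extends to
a normal injective $*$-homomorphism
$\Delta:L^\infty(\G)\rightarrow L^\infty(\G)\vnten L^\infty(\G)$, and $h$ extends
to a faithful normal invariant state.  We say that $\G$ is of \emph{Kac type} when
$h$ is a trace.  The coefficients of the finite-dimensional unitary
corepresentations span a dense Hopf $*$-algebra $\Pol(\G)\subseteq C(\G)$.

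For $b\in\Pol(\G)$ consider the normal map
\[ \Phi_b:L^\infty(\G)\rightarrow L^\infty(\G); \quad
x\mapsto(\id\otimes h)\big(\Delta(x)(1\otimes b)\big). \]
By the orthogonality relations, $\Phi_b$ maps $\Pol(\G)$, and hence all of
$L^\infty(\G)$, onto a finite-dimensional subspace of $\Pol(\G)$.  As $b$ varies,
these subspaces span $\Pol(\G)$.  The functionals $h(\,\cdot\,b)$ separate the
points of $L^\infty(\G)$, and so are norm dense in $L^1(\G)$.  The same remarks
apply to the other leg, and therefore
\begin{equation}\label{eq:slices}
(\id\otimes\omega)\Delta(x),\ (\omega\otimes\id)\Delta(x)\in C(\G)
\qquad (x\in L^\infty(\G),\ \omega\in L^1(\G)).
\end{equation}

We use Wang's free product of compact quantum groups, \cite{wang}.  If
$\G=\G_1*\G_2$, then $(C(\G),h)$ is the reduced free product of $C(\G_1)$ and
$C(\G_2)$ with respect to their Haar states, and the coproduct of $\G$ restricts to
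the given coproduct on each factor.

\section{Motivation, and intermediate bialgebras}\label{sec:motivation}

We look for examples inside the von Neumann algebra of a genuine quantum group.

\begin{definition}
An \emph{intermediate bialgebra} for a compact quantum group $\G$ is a
$C^*$-algebra $A$ with $C(\G)\subseteq A\subseteq L^\infty(\G)$ and
$\Delta(A)\subseteq A\otimes A$.
\end{definition}

\begin{lemma}\label{lem:intermediate}
An intermediate bialgebra $A$ is a compact quantum semigroup with a faithful Haar
state.  If it satisfies either of the conditions in (\ref{eq:density}), then
$A=C(\G)$.
\end{lemma}
\begin{proof}
For the first claim, restrict $\Delta$ and $h$ to $A$.  If the first density
condition holds, then applying $\id\otimes h$ shows that the elements
$(\id\otimes h)(\Delta(a)(1\otimes b))$, for $a,b\in A$, span a dense subspace of
$A$.  These lie in $C(\G)$ by (\ref{eq:slices}).  For the second condition, apply
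$h\otimes\id$ instead.
\end{proof}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $0<q<1$ and let $\G=SU_q(2)*SO(3)$.  Then:
\begin{enumerate}
\item\label{main:big} $\G$ has a non-separable intermediate bialgebra;
\item\label{main:fg} $\G$ has an intermediate bialgebra $A\not=C(\G)$ which is
finitely generated as a $C^*$-algebra.
\end{enumerate}
In particular, there is a finitely generated compact quantum semigroup with a
faithful Haar state for which both conditions in (\ref{eq:density}) fail.
\end{theorem}

The proof occupies Sections~\ref{sec:suq} to~\ref{sec:bialg}, and is independent
of the rest of this section.

\subsection{Two obstructions}

The first obstruction is \cite[Theorem~5.1]{daws}.  We give a short proof, to
show where the trace is used.

\begin{proposition}[Daws]\label{prop:kac}
Let $\G$ be a compact quantum group of Kac type.  If $x\in L^\infty(\G)$ and
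$\Delta(x)\in L^\infty(\G)\otimes L^\infty(\G)$, then $x\in C(\G)$.
\end{proposition}
\begin{proof}
Set $M=L^\infty(\G)$.  As $h\otimes h$ is a trace, there is a trace-preserving
conditional expectation of $M\vnten M$ onto $\Delta(M)$.  Composing it with
$\Delta^{-1}$ gives a unital completely positive map $\mc E:M\vnten M\rightarrow M$.
Invariance of $h$ shows that
\[ \mc E\big(\Delta(a)(1\otimes b)\big) = \mc E\big(\Delta(a)(b\otimes 1)\big)
= h(b)a \qquad (a,b\in M). \]
As $\Pol(\G)$ is a Hopf algebra, it follows that $\mc E$ maps
$\Pol(\G)\odot\Pol(\G)$ into $\Pol(\G)$.  By the Schwarz inequality,
$\|\mc E(a\otimes b)\|$ is at most $\|a\|\,h(b^*b)^{1/2}$, and also at most
$\|b\|\,h(a^*a)^{1/2}$.  Approximating first $b$, and then $a$, by members of
$\Pol(\G)$ in the norm of $L^2(\G)$, we find that $\mc E(a\otimes b)\in C(\G)$.
Thus $\mc E(M\otimes M)\subseteq C(\G)$, and $x=\mc E(\Delta(x))\in C(\G)$.
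\end{proof}

\begin{corollary}
A compact quantum semigroup $(A,\Delta)$ with a faithful tracial Haar state $h$ is
a compact quantum group.
\end{corollary}
\begin{proof}
Let $M$ be the weak closure of $A$ in the GNS representation of $h$.  Then $h$
extends to a faithful normal trace on $M$, and as $(h\otimes h)\Delta=h$, the
coproduct extends normally to $M$.  By \cite{kvvn}, $M=L^\infty(\G)$ for a quantum
group $\G$, which is compact and of Kac type.  Proposition~\ref{prop:kac} gives
$A\subseteq C(\G)$.  For $b\in\Pol(\G)$, the map $\Phi_b$ is normal and of finite
rank, so $\Phi_b(M)=\Phi_b(A)\subseteq A$.  Hence $\Pol(\G)\subseteq A$, and
$A=C(\G)$.
\end{proof}

For the second obstruction, recall that when the dual of $\G$ is \emph{weakly
amenable} there is a net of normal finite-rank maps
$T_i:L^\infty(\G)\rightarrow\Pol(\G)$ with $\sup_i\|T_i\|_{cb}<\infty$, with
$\Delta T_i=(\id\otimes T_i)\Delta$, and with $\|T_i(a)-a\|\rightarrow0$ for
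$a\in C(\G)$.  (Whether $T_i$ acts on the first or second leg is a matter of
convention, which does not affect the next proof.)  The dual of a free product of
coamenable compact quantum groups is weakly amenable, \cite{freslon}, so this
applies to the quantum group in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exact}
If the dual of $\G$ is weakly amenable, then an exact intermediate bialgebra $A$ is
equal to $C(\G)$.
\end{proposition}
\begin{proof}
Let $C$ be the algebra of bounded nets in $A$, indexed as $(T_i)$ is.  Let $J$ be
the ideal of nets which converge to zero in norm, with quotient map
$\pi:C\rightarrow C/J$.  The map $\Psi:A\rightarrow C;\ a\mapsto(a-T_i(a))$ is
completely bounded, and $\pi\Psi$ vanishes on $C(\G)$.

Let $x\in A$.  By (\ref{eq:slices}), the element $(\id\otimes\pi\Psi)\Delta(x)$ of
$A\otimes(C/J)$ is annihilated by $\omega\otimes\id$ for all $\omega\in L^1(\G)$,
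and so is zero.  Exactness gives $(\id\otimes\Psi)\Delta(x)\in A\otimes J$.  Thus
\[ \|x-T_i(x)\| = \|\Delta(x)-(\id\otimes T_i)\Delta(x)\| \rightarrow 0, \]
and $x\in C(\G)$.
\end{proof}

We hence need a source of non-traciality and a source of non-exactness.  These will
be $SU_q(2)$ and the spectral gap for $SO(3)$, respectively.

\section{Almost group-like elements}\label{sec:suq}

Fix $0<q<1$ and write $\HH=SU_q(2)$, see \cite{wsu, wcmp}.  The algebra $C(\HH)$
is generated by elements $\alpha,\gamma$ with
\[ \alpha^*\alpha+\gamma^*\gamma=1,\quad \alpha\alpha^*+q^2\gamma^*\gamma=1,\quad
\gamma\gamma^*=\gamma^*\gamma,\quad \alpha\gamma=q\gamma\alpha,\quad
\alpha\gamma^*=q\gamma^*\alpha, \]
and $\Delta(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma$.  Set
$t=\gamma^*\gamma$.  The spectrum of $t$ is $\{0\}\cup\{q^{2n}:n\geq0\}$, and
\[ h(f(t))=(1-q^2)\sum_{n\geq0}q^{2n}f(q^{2n}) \]
for continuous $f$.  Let $p_n$ be the spectral projection of $t$ for the interval
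$[0,q^{2n}]$.  Then $(p_n)$ is a decreasing sequence of non-zero projections in
$C(\HH)$, with
\begin{equation}\label{eq:pn}
h(p_n)=q^{2n},\qquad tp_n\leq q^{2n}p_n,\qquad 1-p_n\leq q^{-2n}t.
\end{equation}

The equation $t=0$ defines the maximal torus of $\HH$.  Informally, the next lemma
says that a product can lie in the torus only if both factors do.  This is false
for the classical group $SU(2)$.

\begin{lemma}\label{lem:face}
For a state $\omega$ of $C(\HH)\otimes C(\HH)$, we have $\omega(\Delta(t))=0$ if
and only if $\omega(t\otimes1+1\otimes t)=0$.
\end{lemma}
\begin{proof}
We work in the GNS representation of $\omega$, with cyclic vector $\zeta$.  If
$\omega(t\otimes1+1\otimes t)=0$, then
$(\gamma\otimes1)\zeta=(1\otimes\gamma)\zeta=0$, and so $\Delta(\gamma)\zeta=0$.

Conversely, suppose that $\omega(\Delta(t))=0$.  As $\gamma$ is normal, both
$\Delta(\gamma)$ and $\Delta(\gamma^*)$ annihilate $\zeta$, that is,
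\begin{equation}\label{eq:vectors}
(\gamma\otimes\alpha)\zeta=-(\alpha^*\otimes\gamma)\zeta,\qquad
(\gamma^*\otimes\alpha^*)\zeta=-(\alpha\otimes\gamma^*)\zeta.
\end{equation}
Taking squared norms gives
\begin{equation}\label{eq:norms}
\omega\big(t\otimes(1-t)\big)=\omega\big((1-q^2t)\otimes t\big),\qquad
\omega\big(t\otimes(1-q^2t)\big)=\omega\big((1-t)\otimes t\big).
\end{equation}
On subtracting, we obtain $(1-q^2)\omega(t\otimes t)=-(1-q^2)\omega(t\otimes t)$.
Thus $\omega(t\otimes t)=0$, and $(\gamma\otimes\gamma)\zeta=0$.

Now apply $\gamma\otimes1$ to the first equation in (\ref{eq:vectors}).  As
$\gamma\alpha^*=q\alpha^*\gamma$,
\[ (\gamma^2\otimes\alpha)\zeta=-q(\alpha^*\otimes1)(\gamma\otimes\gamma)\zeta=0, \]
so that $\omega(t^2\otimes(1-t))=0$.  Also
$0\leq\omega(t^2\otimes t)\leq\omega(t\otimes t)=0$.  Hence $\omega(t^2\otimes1)=0$,
and so $\omega(t\otimes1)=0$.  The first equation in (\ref{eq:norms}) then gives
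$\omega(1\otimes t)=0$.
\end{proof}

Compactness of the state space converts this into a norm estimate.  Write
$e_n=\Delta(p_n)$ and $f_n=p_n\otimes p_n$.

\begin{lemma}\label{lem:interlace}
For each $n$, both $\|(1-f_n)e_m\|$ and $\|(1-e_n)f_m\|$ tend to zero as
$m\rightarrow\infty$.
\end{lemma}
\begin{proof}
Both sequences are decreasing in $m$.  Suppose that $\|(1-f_n)e_m\|\geq\delta>0$
for all $m$.  Then $\|e_m(1-f_n)e_m\|\geq\delta^2$, so there are states $\omega_m$
with $\omega_m(e_m)=1$ and $\omega_m(1-f_n)\geq\delta^2$.  By (\ref{eq:pn}),
$\omega_m(\Delta(t))\leq q^{2m}$.  A weak$^*$ cluster point $\omega$ of
$(\omega_m)$ therefore has $\omega(\Delta(t))=0$ and $\omega(1-f_n)\geq\delta^2$.
This contradicts Lemma~\ref{lem:face}, because
\[ 1-f_n\leq(1-p_n)\otimes1+1\otimes(1-p_n)\leq q^{-2n}(t\otimes1+1\otimes t). \]
If the second sequence did not tend to zero, the same argument would give a state
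with $\omega(t\otimes1+1\otimes t)=0$ and $\omega(1-e_n)>0$.  As
$1-e_n\leq q^{-2n}\Delta(t)$, this also contradicts Lemma~\ref{lem:face}.
\end{proof}

We need not have $e_n$ close to $f_n$, but the two sequences interlace, and so
suitable averages are close.  Let $\mu(s,s')=\min(s,s')$ for $s,s'\in[0,1]$.  For a
positive contraction $\tau$, define
\[ \tau\wedge\tau=\mu(\tau\otimes1,1\otimes\tau) \]
by the functional calculus for commuting self-adjoint elements.

\begin{proposition}\label{prop:tau}
For each $n$ and each $\epsilon>0$ there is $\tau\in C(\HH)$ with
\[ 0\leq\tau\leq p_n,\qquad \|\tau\|=1,\qquad
\|\Delta(\tau)-\tau\wedge\tau\|\leq\epsilon. \]
\end{proposition}
\begin{proof}
If $e,f$ are projections with $\|(1-f)e\|\leq\delta$, then $\|e-fef\|\leq2\delta$,
and so $e\leq f+2\delta$.  Choose an integer $N$ and $\delta>0$ with
$N^{-1}+2\delta\leq\epsilon$.  By Lemma~\ref{lem:interlace} there are
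$n\leq n_1<\cdots<n_N$ with
\[ e_{n_{j+1}}\leq f_{n_j}+2\delta,\qquad f_{n_{j+1}}\leq e_{n_j}+2\delta
\qquad(1\leq j<N). \]
Summing these, and using $e_{n_1},f_{n_1}\leq1$, we obtain
\[ -(1+2N\delta)\leq\sum_{j=1}^N e_{n_j}-\sum_{j=1}^N f_{n_j}\leq 1+2N\delta. \]
Set $\tau=N^{-1}\sum_jp_{n_j}$.  Then $p_{n_N}\leq\tau\leq p_n$, so $\|\tau\|=1$,
and $\Delta(\tau)=N^{-1}\sum_je_{n_j}$.

Finally, the $p_{n_j}$ are the indicator functions of a decreasing family of
subsets of the spectrum of $t$.  The number of these sets containing two given
points is the smaller of the numbers containing each point separately.  Thus
$N^{-1}\sum_jf_{n_j}=\tau\wedge\tau$, and the estimate follows.
\end{proof}

\section{Passing to the free product}\label{sec:free}

From now on $K=SO(3)$ and $\G=\HH*K$.  We regard $C(\HH)$ and $C(K)$ as subalgebras
of $C(\G)$.  The space $L^2(\G)$ is the direct sum of $\mathbb C\Omega$ and the
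alternating tensor products of $L^2(\HH)\ominus\mathbb C1$ and
$L^2(K)\ominus\mathbb C1$.  Let $Q$ be the projection onto the sum of
$\mathbb C\Omega$ and those tensor products whose first factor comes from $K$.

An element of $C(\HH)$ of mean zero acts on the range of $Q$ by adjoining a new
first letter, and so maps this range into that of $1-Q$.  In the same way, an
element of $C(K)$ of mean zero maps the range of $1-Q$ into that of $Q$.  This gives
the standard relations
\begin{equation}\label{eq:free}
QaQ=h(a)Q \quad(a\in C(\HH)),\qquad (1-Q)f(1-Q)=h(f)(1-Q)\quad(f\in C(K)),
\end{equation}
which are all that we need from freeness; compare \cite{avitzour}.  In particular,
$\|Qp\|=h(p)^{1/2}$ for a projection $p\in C(\HH)$.

For $k\geq1$ let $E_k\subseteq C(K)$ be the space of coefficients of the irreducible
representation of dimension $2k+1$, with the inner product of $L^2(K)$.  Set
\[ E=\bigoplus_{k\geq1}E_k=L^2(K)\ominus\mathbb C1,\qquad
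B=\prod_{k\geq1}\mc B(E_k)\subseteq\mc B(E). \]
Fix orthonormal bases $(\xi_i)_{i\in I_k}$ of the $E_k$, with disjoint index sets.
Let $I=\bigcup_kI_k$, and put $c_k=\sum_{i\in I_k}\|\xi_i\|_\infty\geq1$.  By
(\ref{eq:pn}) and Proposition~\ref{prop:tau}, we can choose first a projection
$r_k\in C(\HH)$, and then $\tau_k\in C(\HH)$, so that
\begin{equation}\label{eq:choices}
c_k\,h(r_k)^{1/2}\leq2^{-k-4},\qquad 0\leq\tau_k\leq r_k,\qquad\|\tau_k\|=1,\qquad
c_k^2\,\|\Delta(\tau_k)-\tau_k\wedge\tau_k\|\leq2^{-k}.
\end{equation}

As $\tau_k$ is not a projection, we work with the cone $CB=C_0(0,1]\otimes B$, the
algebra of continuous functions $[0,1]\rightarrow B$ which vanish at $0$.  Let
$\iota\in C_0(0,1]$ be the function $\iota(s)=s$.  For $x\in CB$ write
$x_{ij}(s)=(x(s)\xi_j|\xi_i)$, and define
\[ \theta_k(x)=\sum_{i,j\in I_k}\xi_i\,x_{ij}(\tau_k)\,\xi_j^*\in C(\G). \]

\begin{proposition}\label{prop:theta}
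For $m\geq1$ and $x\in CB$, the series $\theta^{(m)}(x)=\sum_{k\geq m}\theta_k(x)$
converges strongly in $L^\infty(\G)$.  Writing $\theta=\theta^{(1)}$, we have:
\begin{enumerate}
\item\label{theta:cp} $\theta$ and the partial sums $\sum_{k\leq n}\theta_k$ are
completely positive, of norm at most $5/4$;
\item\label{theta:mult}
$\|\theta^{(m)}(xy)-\theta^{(m)}(x)\theta^{(m)}(y)\|\leq2^{-m}\|x\|\|y\|$ for
$x,y\in CB$;
\item\label{theta:below} $\|\theta(\iota\otimes T)\|\geq\frac34\|T\|$ for $T\in B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $E$ with $\ell^2(I)$, and view vectors in $E\otimes L^2(\G)$ as families
$(\zeta_i)_{i\in I}$.  Define a $*$-representation $\sigma$ of $CB$, and a
projection $\Pi$, on this space by
\[ \sigma(x)=\bigoplus_k\big(x_{ij}(\tau_k)\big)_{i,j\in I_k},\qquad
\Pi=\bigoplus_k 1_{E_k}\otimes r_k. \]
As $x(0)=0$ and $0\leq\tau_k\leq r_k$, we have $\sigma(x)=\Pi\sigma(x)\Pi$.  Let
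$Z_m$ be the projection onto the sum of the blocks with $k\geq m$.  It commutes with
$\Pi$ and with each $\sigma(x)$.

For finitely supported families set
\[ R'(\zeta_i)=\sum_k\sum_{i\in I_k}\xi_i(1-Q)r_k\zeta_i,\qquad
R''(\zeta_i)=\sum_k\sum_{i\in I_k}\xi_iQr_k\zeta_i. \]
By (\ref{eq:free}), $(1-Q)\xi_i^*\xi_j(1-Q)=\delta_{ij}(1-Q)$ for all $i,j\in I$.
So $R'$ extends to a contraction $E\otimes L^2(\G)\rightarrow L^2(\G)$, with
\[ R'^*R'=\Pi-\bigoplus_k1_{E_k}\otimes r_kQr_k,\qquad
\|r_kQr_k\|=h(r_k)\leq2^{-k-4}. \]
By (\ref{eq:choices}), $R''$ is also bounded, with
\[ \|R''Z_m\|\leq\sum_{k\geq m}c_k\,h(r_k)^{1/2}\leq2^{-m-3}. \]
Thus $R=R'+R''$, which is the row with entries $\xi_ir_k$ for $i\in I_k$, is bounded.
For $R_m=RZ_m$ we obtain
\begin{equation}\label{eq:almostiso}
\|R_m^*R_m-\Pi Z_m\|\leq2^{-m-4}+2\cdot2^{-m-3}+2^{-2m-6}\leq2^{-m-1}.
\end{equation}
In particular $\|R_m\|^2\leq\|R\|^2\leq5/4$.

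Now $\sum_{k=m}^n\theta_k(x)=R(Z_m-Z_{n+1})\sigma(x)R^*$, which converges strongly
to $\theta^{(m)}(x)=R_m\sigma(x)R_m^*$.  This proves the convergence, and
(\ref{theta:cp}).  Next,
\[ \theta^{(m)}(x)\theta^{(m)}(y)-\theta^{(m)}(xy)
=R_m\sigma(x)\big(R_m^*R_m-\Pi Z_m\big)\sigma(y)R_m^*, \]
and so (\ref{theta:mult}) follows from (\ref{eq:almostiso}).

Finally, $R=R\Pi$, and (\ref{eq:almostiso}) with $m=1$ gives $R^*R\geq\frac34\Pi$.
So there is an operator $L$ with $LR=\Pi$ and $\|L\|^2\leq4/3$, and then
$\sigma(x)=L\theta(x)L^*$.  For $T=(T_k)\in B$ we have
$\sigma(\iota\otimes T)=\bigoplus_kT_k\otimes\tau_k$, which has norm $\|T\|$.  This
proves (\ref{theta:below}).
\end{proof}

\section{The bialgebras}\label{sec:bialg}

Let $\lambda$ and $\rho$ be the left and right regular representations of $K$,
restricted to $E$, so that
\[ (\lambda(g)\xi)(u)=\xi(g^{-1}u),\qquad(\rho(g)\xi)(u)=\xi(ug)\qquad(g,u\in K). \]
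The von Neumann algebras $\mc L=\lambda(K)''$ and $\mc R=\rho(K)''$ are contained in
$B$.  As the $E_k$ are the isotypic components of $\lambda$, the algebra $\mc L$
contains the projection onto each $E_k$, and so contains a copy of $\ell^\infty$.

The formula $(V\xi)(u,v)=\xi(uv)$ defines an isometry of $L^2(K)$ onto the space of
$F\in L^2(K\times K)$ with $F(ug,g^{-1}v)=F(u,v)$ for each $g\in K$.  It sends
constants to constants, and it maps $E_k$ into $E_k\otimes E_k$, where it agrees
with $\Delta$.  From now on we restrict $V$ to an isometry $E\rightarrow E\otimes E$.
Then $P=VV^*$ is the projection onto the vectors fixed by the representation
$g\mapsto\rho(g)\otimes\lambda(g)$.  Furthermore $V\lambda(g)=(\lambda(g)\otimes1)V$
and $V\rho(g)=(1\otimes\rho(g))V$.  Taking weak limits of linear combinations,
\begin{equation}\label{eq:VTV}
VTV^*=(T\otimes1)P\quad(T\in\mc L),\qquad VTV^*=(1\otimes T)P\quad(T\in\mc R).
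\end{equation}

We use the following theorem of Lubotzky, Phillips and Sarnak, \cite{lps}.  Let
$S\subseteq K$ consist of the six rotations through $\pm\arccos(-3/5)$ about the
coordinate axes.  Then the operator which averages over $S$ has norm at most
$\sqrt5/3$ on the functions of mean zero in $L^2$ of the sphere.  Every non-trivial
irreducible representation $\pi$ of $K$ occurs in this space, and so
\begin{equation}\label{eq:gap}
\Big\|\frac16\sum_{g\in S}\pi(g)\Big\|\leq\frac{\sqrt5}{3}<1.
\end{equation}
The value of the constant plays no role; we need only that it is less than $1$ and
independent of $\pi$.

\begin{lemma}\label{lem:P}
If $D\subseteq B$ is a $C^*$-algebra containing $\lambda(S)\cup\rho(S)$, then
$P\in D\otimes D$.
\end{lemma}
\begin{proof}
Let $w=\frac16\sum_{g\in S}\rho(g)\otimes\lambda(g)\in D\odot D$.  Decompose
$\rho\otimes\lambda$ into irreducible representations.  Then $w$ acts as the identity
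on the trivial summands, and (\ref{eq:gap}) applies to the others.  So
$\|w^n-P\|\leq(\sqrt5/3)^n\rightarrow0$.
\end{proof}

We can now compare $\theta$ with the coproduct.  Identify $CB\otimes CB$ with
$C_0((0,1]^2)\otimes B\otimes B$, and notice that $\mu\in C_0((0,1]^2)$.  As $\theta$
is completely positive, $\theta\otimes\theta$ is a bounded map from $CB\otimes CB$ to
$L^\infty(\G)\otimes L^\infty(\G)$.

\begin{proposition}\label{prop:coproduct}
Let $T\in\mc L\cup\mc R$.  Then $VTV^*\in B\otimes B$, and
\[ \Delta\big(\theta(\iota\otimes T)\big)-(\theta\otimes\theta)(\mu\otimes VTV^*)
\in C(\G)\otimes C(\G). \]
\end{proposition}
\begin{proof}
The first claim follows from (\ref{eq:VTV}) and Lemma~\ref{lem:P}.  Set
$x=\iota\otimes T$ and $y=\mu\otimes VTV^*$, and write $T_{ij}=(T\xi_j|\xi_i)$.

For $F\in C_0((0,1]^2)$ and $Y\in B\otimes B$, the element
$(\theta_k\otimes\theta_l)(F\otimes Y)$ is equal to
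\begin{equation}\label{eq:thetatheta}
\sum_{i,j\in I_k}\ \sum_{i',j'\in I_l}
\big(Y(\xi_j\otimes\xi_{j'})\big|\xi_i\otimes\xi_{i'}\big)\,
(\xi_i\otimes\xi_{i'})\,F(\tau_k\otimes1,1\otimes\tau_l)\,(\xi_j\otimes\xi_{j'})^*.
\end{equation}
Indeed, this holds by definition when $F$ and $Y$ are elementary tensors, and both
sides are bounded and bilinear in $(F,Y)$.  The sum depends linearly on the
restriction of $Y$ to $E_k\otimes E_l$.  If this restriction is a rank-one operator
$(\,\cdot\,|\eta')\eta$, then (\ref{eq:thetatheta}) is
$\eta\,F(\tau_k\otimes1,1\otimes\tau_l)\,\eta'^*$, where $\eta$ and $\eta'$ are
regarded as members of $C(K)\odot C(K)$.

The restriction of $VTV^*$ to $E_k\otimes E_l$ is zero when $k\not=l$, and is
$\sum_{i,j\in I_k}T_{ij}(\,\cdot\,|V\xi_j)V\xi_i$ when $k=l$.  As
$V\xi_i=\Delta(\xi_i)$, we conclude that $(\theta_k\otimes\theta_l)(y)=0$ for
$k\not=l$, while
\[ (\theta_k\otimes\theta_k)(y)
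=\sum_{i,j\in I_k}T_{ij}\,\Delta(\xi_i)\,(\tau_k\wedge\tau_k)\,\Delta(\xi_j)^*. \]
On the other hand,
\[ \Delta(\theta_k(x))
=\sum_{i,j\in I_k}T_{ij}\,\Delta(\xi_i)\,\Delta(\tau_k)\,\Delta(\xi_j)^*. \]
So $d_k=\Delta(\theta_k(x))-(\theta_k\otimes\theta_k)(y)$ lies in
$C(\G)\otimes C(\G)$, and (\ref{eq:choices}) gives
\[ \|d_k\|\leq\|T\|\,c_k^2\,\|\Delta(\tau_k)-\tau_k\wedge\tau_k\|\leq2^{-k}\|T\|. \]

Let $\phi_n=\sum_{k\leq n}\theta_k$.  We have shown that
\[ \Delta(\phi_n(x))-(\phi_n\otimes\phi_n)(y)=\sum_{k\leq n}d_k, \]
and the right-hand side converges in norm in $C(\G)\otimes C(\G)$.  As $\Delta$ is
normal, $\Delta(\phi_n(x))\rightarrow\Delta(\theta(x))$ weak$^*$.  By
Proposition~\ref{prop:theta}, the maps $\phi_n\otimes\phi_n$ are uniformly bounded,
and $(\phi_n\otimes\phi_n)(z)\rightarrow(\theta\otimes\theta)(z)$ strongly for
$z\in CB\odot CB$.  The same therefore holds for all $z\in CB\otimes CB$, and in
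particular for $y$.  The result follows on letting $n\rightarrow\infty$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $\mc S$ be any set with
$\lambda(S)\cup\rho(S)\subseteq\mc S\subseteq\mc L\cup\mc R$.  Let $A_{\mc S}$ be the
$C^*$-subalgebra of $L^\infty(\G)$ generated by $C(\G)$ and the elements
$\theta(\iota\otimes T)$ for $T\in\mc S$.  Then $A_{\mc S}$ is an intermediate
bialgebra.
\end{theorem}
\begin{proof}
Write $A=A_{\mc S}$.  Let $D\subseteq B$ be the $C^*$-algebra generated by $\mc S$,
and let $CD=C_0(0,1]\otimes D$.  We first show that $\theta(CD)\subseteq A$.

The set $X=\{x\in CB:\theta(x)\in A\}$ is a closed self-adjoint subspace of $CB$.  Let
$x,y\in X$.  As $\theta-\theta^{(m)}$ takes values in $C(\G)$, both $\theta^{(m)}(x)$
and $\theta^{(m)}(y)$ lie in $A$, and hence so does
\[ \theta^{(m)}(x)\theta^{(m)}(y)+(\theta-\theta^{(m)})(xy). \]
By Proposition~\ref{prop:theta}(\ref{theta:mult}), this converges in norm to
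$\theta(xy)$ as $m\rightarrow\infty$.  Thus $X$ is a $C^*$-algebra.

By definition $X$ contains $\iota\otimes T$ for $T\in\mc S$.  As $\mc S$ contains a
unitary, $X$ contains $\iota^2\otimes1$, and so $f\otimes1$ for every
$f\in C_0(0,1]$.  It therefore contains $f\iota^n\otimes W$ whenever $W$ is a product
of $n$ members of $\mc S\cup\mc S^*$.  Such elements span a dense subspace of $CD$,
and so $CD\subseteq X$, as claimed.

It follows that $\theta\otimes\theta$ maps $CD\otimes CD$ into $A\otimes A$.  Let
$T\in\mc S$.  By (\ref{eq:VTV}) and Lemma~\ref{lem:P} we have $VTV^*\in D\otimes D$,
so $\mu\otimes VTV^*\in CD\otimes CD$.  Proposition~\ref{prop:coproduct} now shows
that $\Delta(\theta(\iota\otimes T))\in A\otimes A$.  As also
$\Delta(C(\G))\subseteq A\otimes A$, the $*$-homomorphism $\Delta$ maps a generating
set of $A$, and hence all of $A$, into $A\otimes A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
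By Proposition~\ref{prop:theta}(\ref{theta:below}), the linear map
$T\mapsto\theta(\iota\otimes T)$ is bounded below on $\mc L$, which contains a copy
of $\ell^\infty$.  So $\theta(\iota\otimes\mc L)$ is not separable.  Taking
$\mc S=\mc L\cup\mc R$ in Theorem~\ref{thm:family} proves (\ref{main:big}).

The algebra $C(\G)$ is generated by $\alpha$, $\gamma$ and the nine coordinate
functions on $SO(3)$.  In particular it is separable, so there is $T_0\in\mc L$ with
$\theta(\iota\otimes T_0)\not\in C(\G)$.  Taking the finite set
$\mc S=\lambda(S)\cup\rho(S)\cup\{T_0\}$ proves (\ref{main:fg}).  The final claim
follows from Lemma~\ref{lem:intermediate}.
\end{proof}

\subsection{Some consequences}

Following Runde, \cite{runde}, an element $x\in L^\infty(\G)$ is \emph{completely
almost periodic} when the two maps $L^1(\G)\rightarrow L^\infty(\G)$ obtained by
slicing $\Delta(x)$ are completely compact.  This holds when
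$\Delta(x)\in L^\infty(\G)\otimes L^\infty(\G)$, as both maps are then limits of
finite-rank maps in the completely bounded norm.  On a compact group, every almost
periodic member of $L^\infty$ is continuous.

\begin{corollary}
For $\G=SU_q(2)*SO(3)$ there is $x\in L^\infty(\G)\setminus C(\G)$ such that, for every
$n\geq2$, the iterated coproduct of $x$ with $n$ legs lies in the spatial
$C^*$-tensor product of $n$ copies of $L^\infty(\G)$.  Moreover, the space of
completely almost periodic elements of $L^\infty(\G)$ is not separable.
\end{corollary}
\begin{proof}
If $A$ is an intermediate bialgebra, then the iterated coproducts map $A$ into
$A\otimes\cdots\otimes A$.  Apply this to the algebra in
Theorem~\ref{thm:main}(\ref{main:big}).
\end{proof}

One might hope to rescue the converse to Haar's theorem by imposing further
conditions.  Vaes and Van Daele, \cite{vvd}, call a compact quantum semigroup
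$(A,\Delta)$ a \emph{Hopf $C^*$-algebra} when the maps
\[ \Gamma_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad
\Gamma_2(a\otimes b)=(a\otimes1)\Delta(b), \]
which extend to contractions from the Haagerup tensor product $A\otimes_hA$ to
$A\otimes A$, are injective.  For $A=C(X)$ with $X$ a compact semigroup, this forces
$Xs=X=sX$ for all $s\in X$, and so $X$ is a group.  Another natural requirement is
that the Haar state be a KMS state, as it is for a compact quantum group.  Our
examples satisfy both conditions.

\begin{proposition}
Each $A=A_{\mc S}$ is a Hopf $C^*$-algebra, and its Haar state is a KMS state for a
point-norm continuous one-parameter group of automorphisms of $A$.
\end{proposition}
\begin{proof}
Let $j:A\otimes_hA\rightarrow A\otimes A$ be the canonical contraction, which is
injective, see \cite{ER}.  Invariance of $h$ gives
\[ \|\Gamma_1(z)(\Omega\otimes\Omega)\|=\|j(z)(\Omega\otimes\Omega)\|,\qquad
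\|\Gamma_2(z)^*(\Omega\otimes\Omega)\|=\|j(z)^*(\Omega\otimes\Omega)\| \]
for $z\in A\odot A$, and so by continuity for $z\in A\otimes_hA$.  As
$\Omega\otimes\Omega$ is separating for $L^\infty(\G)\vnten L^\infty(\G)$, both
$\Gamma_1$ and $\Gamma_2$ are injective.

The modular group of $h$ on $L^\infty(\G)$ restricts to a point-norm continuous group
on $C(\G)$, and to the modular group of the Haar state on each free factor.  It hence
fixes $t$ and each member of $C(K)$.  The elements $\tau_k$ were constructed as
functions of $t$, so the modular group fixes each $\theta(x)$.  It therefore restricts
to a point-norm continuous group on $A$, for which $h$ is a KMS state.
\end{proof}

\section{Questions for further study}\label{sec:open}

A compact quantum group has no intermediate bialgebra other than $C(\G)$ if it is of
Kac type, by Proposition~\ref{prop:kac}.  The same is true in the coamenable case
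treated in \cite{bmt}, provided that the counit extends to the bialgebra.  Both free
factors of our example are coamenable, and one is classical.  This suggests the
following questions.
\begin{itemize}
\item Which compact quantum groups have a proper intermediate bialgebra?  Natural test
cases are the free orthogonal and free unitary quantum groups which are not of Kac
type.
\item By Proposition~\ref{prop:exact}, our examples are not exact.  Is an exact, or a
nuclear, compact quantum semigroup with a faithful Haar state always a compact quantum
group?
\item Does a faithful Haar state on a compact quantum semigroup remain faithful on the
weak closure in its GNS representation?  If so, every such quantum semigroup would be
an intermediate bialgebra for some compact quantum group.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{avitzour} D. Avitzour,
   ``Free products of $C^*$-algebras'',
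   \emph{Trans. Amer. Math. Soc.} 271 (1982) 423--435.

\bibitem{bmt} E. B\'edos, G.\,J. Murphy, L. Tuset,
   ``Co-amenability of compact quantum groups'',
   \emph{J. Geom. Phys.} 40 (2001) 130--153.

\bibitem{bo} N.\,P. Brown, N. Ozawa,
   $C^*$-algebras and finite-dimensional approximations.
   (American Mathematical Society, Providence, RI, 2008).

\bibitem{dm} B. Das, C. Mrozinski,
   ``On a quantum version of Ellis joint continuity theorem'',
   arXiv:1502.02469.

\bibitem{daws} M. Daws,
   ``Remarks on the quantum Bohr compactification'',
   \emph{Illinois J. Math.} 57 (2013) 1131--1171.

\bibitem{ER} E.\,G. Effros, Z.-J. Ruan,
   Operator spaces.
   (Oxford University Press, New York, 2000).

\bibitem{freslon} A. Freslon,
   ``A note on weak amenability for free products of discrete quantum groups'',
   \emph{C. R. Math. Acad. Sci. Paris} 350 (2012) 403--406.

\bibitem{hls} N. Higson, V. Lafforgue, G. Skandalis,
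   ``Counterexamples to the Baum--Connes conjecture'',
   \emph{Geom. Funct. Anal.} 12 (2002) 330--354.

\bibitem{kvvn} J. Kustermans, S. Vaes,
   ``Locally compact quantum groups in the von Neumann algebraic setting'',
   \emph{Math. Scand.} 92 (2003) 68--92.

\bibitem{lps} A. Lubotzky, R. Phillips, P. Sarnak,
   ``Hecke operators and distributing points on the sphere, I and II'',
   \emph{Comm. Pure Appl. Math.} 39 (1986) S149--S186, and 40 (1987) 401--420.

\bibitem{rosen} W.\,G. Rosen,
   ``On invariant means over compact semigroups'',
   \emph{Proc. Amer. Math. Soc.} 7 (1956) 1076--1082.

\bibitem{runde} V. Runde,
   ``Completely almost periodic functionals'',
   \emph{Arch. Math. (Basel)} 97 (2011) 325--331.

\bibitem{vvd} S. Vaes, A. Van Daele,
   ``Hopf $C^*$-algebras'',
   \emph{Proc. London Math. Soc. (3)} 82 (2001) 337--384.

\bibitem{wang} S. Wang,
   ``Free products of compact quantum groups'',
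   \emph{Comm. Math. Phys.} 167 (1995) 671--692.

\bibitem{wass} S. Wassermann,
   ``$C^*$-algebras associated with groups with Kazhdan's property $T$'',
   \emph{Ann. of Math. (2)} 134 (1991) 423--431.

\bibitem{wsu} S.\,L. Woronowicz,
   ``Twisted $SU(2)$ group. An example of a non-commutative differential calculus'',
   \emph{Publ. Res. Inst. Math. Sci.} 23 (1987) 117--181.

\bibitem{wcmp} S.\,L. Woronowicz,
   ``Compact matrix pseudogroups'',
   \emph{Comm. Math. Phys.} 111 (1987) 613--665.

\bibitem{wcqg} S.\,L. Woronowicz,
   ``Compact quantum groups'',
   in Sym\'etries quantiques (Les Houches, 1995),
   (North-Holland, Amsterdam, 1998) 845--884.

\end{thebibliography}
\end{document}
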